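\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand\rmrk[1]{\medskip\par\noindent\emph{#1. }}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\Res{\operatorname*{Res}}
\newcommand\Wr{\operatorname{Wr}}
\newcommand\SU{\mathrm{SU}}
\newcommand\SL{\mathrm{SL}}
\newcommand\glie{\mathfrak g}
\newcommand\nlie{\mathfrak n}
\newcommand\Nfu{\mathcal N}
\newcommand\Mu{\mathsf M}
\newcommand\M{\mathbf M}
\newcommand\poin{\mathbf P}
\newcommand\Four{\mathbf F}
\newcommand\A{\mathbf A}
\newcommand\Rz{\mathbf R}

\begin{document}
\title[Completeness of Poincar\'e series without truncation]{Completeness of Poincar\'e series without truncation on groups of real rank one}
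\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct abelian and non-abelian Poincar\'e series for every non-uniform lattice in a simple Lie group of real rank one, and prove their meromorphic continuation and functional equation. A formula of Petersson type shows that every square integrable automorphic form orthogonal to the constants is a finite linear combination of polar coefficients, values and first derivatives of these series. For $\SU(2,1)$ this removes the truncation from the completeness theorem of Bruggeman and Miatello, and there the first derivatives cannot be omitted. Convergent sums of Laurent coefficients give all automorphic forms, with no growth condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the question of which automorphic forms can be obtained from Poincar\'e series. Such a series is the sum of the translates, under a discrete group $\Gamma$, of a germ that is invariant under the unipotent elements of $\Gamma$ fixing a cusp.

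For Fuchsian groups the answer is classical. By Petersson's formula, the series with germs $e^{2\pi inz}$ span the holomorphic cusp forms of weight $k>2$. Germs built from the Bessel function $I_\nu$ give the exponentially growing series of Neunh\"offer \cite{Ne73} and Niebur \cite{Ni73}, whose poles in $\nu$ produce the Maass cusp forms. Fay \cite{Fa77} treated these series as Fourier coefficients of the resolvent kernel.

Miatello and Wallach \cite{MW89} carried the construction over to groups of real rank one, with germs that transform by a character of a maximal unipotent subgroup $N$. They proved the meromorphic continuation and a functional equation. Under conditions on the spectral parameters, their residues detect the forms with a non-zero abelian Fourier coefficient. If $N$ is not abelian, there are cusp forms without any such coefficient.

For $\SU(2,1)$ and a class of lattices with one cusp, Bruggeman and Miatello \cite{BM24} added the series attached to the infinite-dimensional representations of $N$, using their description of the Fourier term modules \cite{BM23}. By their completeness theorem \cite[Theorem 6.1]{BM24}, a Fourier coefficient of a square integrable form is non-zero exactly when the form is not orthogonal to the leading Laurent coefficient of a suitably \emph{truncated} Poincar\'e series. For the large discrete series and the thin representations $T_k^\pm$, $k\ge0$, the truncation cannot just be dropped, because the value of the full series is not square integrable \cite[Proposition 6.3]{BM24}. Forms of these types are thus detected, but not constructed.

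Our aim is to construct all automorphic forms from untruncated series, for every simple group of real rank one with finite center, every non-uniform lattice and every $K$-type. Theorem~\ref{thm-cont} gives the continuation and the functional equation. The completeness results are stated in Section~\ref{sect-st}. Theorem~\ref{thm-L2} represents each Fourier coefficient by an explicit finite sum of residues. It follows that the square integrable forms orthogonal to the constants are combinations of polar coefficients, values and first derivatives of Poincar\'e series. Proposition~\ref{prop-sharp} shows that this bound on the number of derivatives is optimal. By Theorem~\ref{thm-all}, the Laurent coefficients of all orders span exactly the forms of moderate exponential growth, and every form of unrestricted growth is a convergent sum of them.

The main point is to add up the series belonging to different representations of $M$, at spectral parameters with the same Casimir eigenvalue. With the right coefficients the exponential growth cancels in the residue. The coefficients come from a matrix version of Fay's relation with the resolvent. The use of Wronskians follows \cite{BM24}. The continuation rests on the compactness argument of Lax and Phillips \cite{LP76} and Colin de Verdi\`ere \cite{CdV83}, and the bound on the derivatives on the method used for intertwining and Jacquet integrals in \cite{KS71} and \cite{Sc71}. Numbered references to \cite{BM23} and \cite{BM24} are to the arXiv versions.

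\section{Preliminaries}

\subsection{The group}
Let $G$ be a connected simple Lie group of real rank one with finite center. Fix an Iwasawa decomposition $G=NAK$, with Cartan involution $\theta$. Let $M$ be the centralizer of $A$ in $K$, and put $P=NAM$ and $\bar N=\theta N$. We have $\nlie=\glie_\alpha\oplus\glie_{2\alpha}$, where $\glie_{2\alpha}$ may be zero. Take $H\in\mathfrak a$ with $\alpha(H)=1$, and put
\[ a(t)=\exp((\log t)H),\qquad \delta_tn=a(t)na(t)^{-1},\qquad
\rho=\tfrac12\dim\glie_\alpha+\dim\glie_{2\alpha}. \]
We use the Haar measure $dg=t^{-2\rho-1}dn\,dt\,dk$, where $K$ has volume $1$. Let $C$ be the Casimir element for the multiple of the Killing form that gives $H$ length $1$, and put $\Delta=C+\rho^2$.

\subsection{Discrete subgroups}
Let $\Gamma\subset G$ be a non-uniform lattice. By \cite{GR70} there are finitely many cusps $\kappa$, elements $g_\kappa\in G$ and a number $T_0$ with the following properties. Put $\Gamma^\kappa=g_\kappa^{-1}\Gamma g_\kappa$. Then $\Gamma^\kappa_N=\Gamma^\kappa\cap N$ is a lattice in $N$, of finite index $j_\kappa$ in $\Gamma^\kappa_P=\Gamma^\kappa\cap P\subset NM$. The \emph{cusp regions} $\Gamma^\kappa_P\backslash\{na(t)k:t>T_0\}$ embed disjointly in $\Gamma\backslash G$ by $g\mapsto g_\kappa g$, and their union has compact complement.

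We fix $T_1>T_0$ and a smooth real function $\chi$ on $(0,\infty)$ that vanishes on a neighborhood of $(0,T_0]$ and equals $1$ on $[T_1,\infty)$. It occurs only in the proofs.

\subsection{$K$-types and spectral parameters}
Fix a finite-dimensional unitary representation $(\tau,V)$ of $K$. All functions on $G$ will take values in $V$ and satisfy $f(gk)=\tau(k)^{-1}f(g)$. Every $K$-finite scalar function is a component of such a function for some $\tau$. We write $L^2$ for the space of those that are square integrable on $\Gamma\backslash G$. Scalar products are linear in the first variable. The operator $\Delta$ differs from $-\nabla^*\nabla$ by a constant Hermitian endomorphism. So it is elliptic, and self-adjoint on $\{f\in L^2:\Delta f\in L^2\}$.

Let $V=\bigoplus_\sigma V_\sigma$ be the decomposition into $M$-isotypic parts. The Casimir element of $\mathfrak m$ acts by a Hermitian operator $B$, which is a scalar $b_\sigma$ on $V_\sigma$. The letter $b$ always denotes an eigenvalue of $B$, and a subscript $b$ on a space denotes the corresponding eigenspace.

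For $v\in V_\sigma$, the center $ZU(\glie)$ of the enveloping algebra acts on the function $na(t)k\mapsto t^{\rho+\nu}\tau(k)^{-1}v$ by a character $\psi[\sigma,\nu]$, with $\psi[\sigma,\nu](\Delta)=\nu^2+b_\sigma$. We have
\begin{equation}\label{sep}
\nu\notin\RR,\quad \psi[\sigma,\nu]=\psi[\sigma',\nu']
\quad\Longrightarrow\quad \nu'=\pm\nu,\quad b_{\sigma'}=b_\sigma .
\end{equation}
Indeed, $\psi[\sigma,\nu]$ has Harish-Chandra parameter $\eta_\sigma+\nu\alpha$, where $\eta_\sigma$ and $\alpha$ are orthogonal vectors in the real span of the roots of $\glie_\CC$. Suppose that $s(\eta_\sigma+\nu\alpha)=\eta_{\sigma'}+\nu'\alpha$ with $s$ in the Weyl group. The imaginary parts give $s\alpha=\pm\alpha$, and then $\nu'=\pm\nu$.

\subsection{The $c$-function}\label{sect-c}
For $\bar n\in\bar N$ put $p_\nu(\bar na(t)k)=t^{-\rho-\nu}\tau(k)^{-1}$. For $v\in V_\sigma$ the function $g\mapsto p_\nu(g)v$ has character $\psi[\sigma,-\nu]$. For $m\in M$ we have $p_\nu(mgm^{-1})=\tau(m)p_\nu(g)\tau(m)^{-1}$. We use the following known facts; see \cite{HC76}, and also \cite{KS71} and \cite{HW86}. The integral
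\[ c(\nu)=\int_Np_\nu(n)\,dn\in\operatorname{End}_M(V) \]
converges absolutely for $\re\nu>0$ and extends meromorphically to $\CC$. On $V_\sigma$,
\begin{equation}\label{MS}
c(\bar\nu)^*c(-\nu)=\mu_\sigma(\nu)^{-1},
\end{equation}
where the scalar function $\mu_\sigma$ is a multiple of the Plancherel density. It is a polynomial, or a polynomial times $\sin(a\pi\nu)/(\cos(a\pi\nu)-d)$ with $a\in\{1,2\}$ and $d\in[-1,1]$. If $G$ is linear, then $d=\pm1$. In particular \emph{all poles of $\mu_\sigma$ are real and simple}.

\section{Fourier expansions}

\subsection{Fourier term orders}
Fix a cusp $\kappa$ and an orthogonal decomposition of $L^2(\Gamma_N^\kappa\backslash N)$ into subspaces $\mathcal U$ that are irreducible under the right translation $\pi$. We split $L^2(\Gamma^\kappa_N\backslash N)\otimes V$ into \emph{blocks}. If $\mathcal U$ is spanned by a character, then $\mathcal U\otimes V$ is a block.

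Otherwise $\glie_{2\alpha}$ acts on $\mathcal U$ by a non-zero linear form $i\zeta$. Since $N$ is of Heisenberg type, $\zeta([X,Y])$ is a multiple of $\langle JX,Y\rangle$ for an orthogonal complex structure $J$ on $\glie_\alpha$. By the Stone--von Neumann theorem, $\mathcal U$ can be identified with the Fock space of entire functions on $(\glie_\alpha,J)$. The stabilizer $M_\zeta$ of $\zeta$ in $M$ acts on this space by linear substitutions $\omega(m)$, and $\omega(m)\pi(n)\omega(m)^{-1}=\pi(mnm^{-1})$. The blocks in $\mathcal U\otimes V$ are the isotypic components for the representation $\omega\otimes\tau$ of $M_\zeta$.

\begin{lem}\label{lem-blocks}
The blocks have finite dimension and consist of smooth functions. Their algebraic sum is stable under left translation by $\Gamma_P^\kappa$.
\end{lem}

Here $n_0m\in\Gamma^\kappa_P$ sends $v(n)$ to $\tau(m)^{-1}v(n_0mnm^{-1})$.

\begin{proof}
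The group $M_\zeta$ is transitive on the unit sphere of $\glie_\alpha$. In fact its image contains $\mathrm U(n-1)$, $\mathrm{Sp}(n-1)$ or $\SU(4)$ in the standard representation, for $\glie=\mathfrak{su}(n,1)$, $\mathfrak{sp}(n,1)$ or $\mathfrak f_{4(-20)}$ respectively.

An $M_\zeta$-map from an irreducible representation $W$ to $\mathcal U\otimes V$ is an equivariant entire function $\glie_\alpha\to\operatorname{Hom}(W,V)$. By transitivity and the maximum principle it is determined by its value at one unit vector. So these maps form a finite-dimensional space. Their homogeneous components are again equivariant, hence the maps are polynomials. Polynomials are smooth vectors in the Fock space.

The Laplacian of $\Gamma_N^\kappa\backslash N$ has finite-dimensional eigenspaces, and its eigenvectors in a Fock space are the homogeneous polynomials. So the algebraic sum of the blocks is the span of its $V$-valued eigenfunctions. The Laplacian commutes with $\Gamma_P^\kappa$.
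\end{proof}

A \emph{Fourier term order} is a pair $\Nfu=(\kappa,E)$, where $E$ is a block at $\kappa$. It is \emph{trivial} if $E=V$ is the block of constant functions. For $\SU(2,1)$ these are the orders $\Nfu_\beta$ and $\Nfu_{\ell,c,d}$ of \cite{BM24}. Each block is stable under the $M$-invariant elements of $U(\nlie)\otimes\operatorname{End}V$. In particular $E=\bigoplus_\sigma E_\sigma$, where $E_\sigma$ consists of the functions with values in $V_\sigma$, and $c(\nu)$ preserves $E_\sigma$.

We identify $u:(0,\infty)\to E$ with the function
\[ \tilde u(na(t)k)=t^\rho\,\tau(k)^{-1}u(t)(n) \]
on $\Gamma^\kappa_N\backslash G$. For a function $f$ on $\Gamma\backslash G$, the \emph{Fourier term} $\Four_\Nfu f(t)$ is the component in $E$ of $n\mapsto t^{-\rho}f(g_\kappa na(t))$. The terms of trivial order are the \emph{constant terms}.

\subsection{The radial equation}
Put $D=t\,d/dt$. By Appendix~\ref{app}, $\Delta$ acts on $u$ as
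\begin{equation}\label{L}
L=D^2+B-Q(t),\qquad Q(t)=\sum_{j=1}^4t^jQ_j .
\end{equation}
The $Q_j$ are Hermitian operators on $E$ that vanish for trivial orders, and $Q(t)$ is bounded below. Hence $L$ is self-adjoint on its maximal domain in $L^2((0,\infty),dt/t;E)$. The Wronskian $\Wr(u_1,u_2)=\langle Du_1,u_2\rangle-\langle u_1,Du_2\rangle$ satisfies
\begin{equation}\label{Green}
D\Wr(u_1,u_2)=\langle(L-\lambda)u_1,u_2\rangle-\langle u_1,(L-\bar\lambda)u_2\rangle .
\end{equation}

For $v\in E_b$ we solve $Lu=(\nu^2+b)u$ by the series
\begin{equation}\label{Frob}
\begin{gathered}
\Phi(\nu,v)(t)=t^\nu\sum_{k\ge0}t^k\,a_k(\nu)v,\qquad a_0=1,\\
(2k\nu+k^2+B-b)\,a_k=\sum_{1\le j\le\min(4,k)}Q_j\,a_{k-j}.
\end{gathered}
\end{equation}
For bounded $\nu$ and large $k$, the inverse of $2k\nu+k^2+B-b$ has norm at most $2/k^2$. So, locally in $\nu$ and after multiplication by a polynomial in $\nu$, the power series converges to a holomorphic function of $(\nu,t)$ that is entire in $t$. Thus $\Phi$ is meromorphic in $\nu$, and its poles are real.

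\begin{lem}\label{lem-Frob}
\begin{enumerate}
\item[i)] For $v\in E_\sigma$, the function $\Phi(\nu,v)$ has character $\psi[\sigma,\nu]$.
\item[ii)] Let $\nu^2+b=\nu'^2+b'\notin\RR$, $v\in E_b$ and $v'\in E_{b'}$. Then the Wronskian $\Wr(\Phi(\nu,v),\Phi(\overline{\nu'},v'))$ equals $2\nu\langle v,v'\rangle$ if $\nu'=-\nu$, and is zero otherwise.
\item[iii)] Let $\lambda\notin\RR$, and let $\nu_b^2+b=\lambda$ with $\re\nu_b>0$. Each solution of $Lu=\lambda u$ is uniquely of the form $\sum_b\bigl(\Phi(\nu_b,v_b)+\Phi(-\nu_b,v_b')\bigr)$ with $v_b,v_b'\in E_b$. It is square integrable near $0$ if and only if all $v'_b$ vanish.
\end{enumerate}
\end{lem}

\begin{proof}
i) Let $Z\in ZU(\glie)\subset U(\mathfrak a\oplus\mathfrak m)+\nlie U(\glie)$. On $NA$, the action of $\nlie U(\glie)$ raises the power of $t$. So $(Z-\psi[\sigma,\nu](Z))\Phi(\nu,v)$ is $t^\nu$ times a power series with coefficients in $C^\infty(\Gamma^\kappa_N\backslash N)\otimes V$ and without constant term. Its coefficients satisfy the recursion in \eqref{Frob}. Hence it vanishes for $\nu\notin\RR$, and therefore identically.

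ii) The Wronskian is constant by \eqref{Green}. It is also $t^{\nu+\nu'}$ times a power series with constant term $(\nu-\nu')\langle v,v'\rangle$. So it vanishes unless $\nu+\nu'\in\ZZ$. If $\nu+\nu'$ were a non-zero integer, then $\nu-\nu'=(b'-b)/(\nu+\nu')$ would be real, and so would $\nu$.

iii) By ii) the displayed solutions are independent, and they fill a space of dimension $2\dim E$. The last assertion follows from the leading terms, since the $v_b'$ are mutually orthogonal.
\end{proof}

\subsection{Germs and Jacquet integrals}
The germs of the Poincar\'e series are
\begin{equation}\label{Mdef}
\Mu(\nu,v)=\Phi\bigl(\nu,c(-\nu)v\bigr)\qquad(v\in E_b).
\end{equation}
For $\re\nu>0$ we also define the Jacquet integral
\begin{equation}\label{Jac}
\Omega(\nu,v)(t)=t^{-\nu}\int_N\bigl(\pi(\delta_tn^{-1})\otimes p_\nu(n)\bigr)v\,dn .
\end{equation}
It is $O(t^{-\re\nu})$ on $(0,\infty)$. It has values in $E$, because the operator given by the integral preserves $\mathcal U\otimes V$ and, in the non-abelian case, commutes with $M_\zeta$.

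\begin{lem}\label{lem-Jac}
For $\re\nu>0$ and $\nu\notin\RR$ there is $S(\nu)\in\operatorname{End}E_b$ such that
\begin{equation}\label{conn}
\Omega(\nu,v)=\Mu(-\nu,v)+\Mu(\nu,S(\nu)v)\qquad(v\in E_b).
\end{equation}
\end{lem}

\begin{proof}
Let $v\in E_\sigma$. A change of variables shows that $\Omega(\nu,v)$ corresponds to the function $g\mapsto\int_Np_\nu(n^{-1}g)v(n)\,dn$. So it has character $\psi[\sigma,-\nu]$. By Lemma~\ref{lem-Frob} and \eqref{sep} it equals $\Phi(-\nu,v')+\Phi(\nu,v'')$ with $v',v''\in E_b$. Dominated convergence in \eqref{Jac} as $t\downarrow0$ gives $v'=c(\nu)v$. Finally, $c(-\nu)$ is invertible by \eqref{MS}.
\end{proof}

The next result is the reason for the normalization \eqref{Mdef}. We postpone its proof to Section~\ref{sect-poles}.

\begin{prop}\label{prop-poles}
\begin{enumerate}
\item[i)] The poles of $\nu\mapsto\Mu(\nu,v)$ are simple and lie in $\frac12\ZZ$.
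\item[ii)] For a non-trivial order, $\nu\mapsto\Omega(\nu,v)$ extends to an entire function.
\end{enumerate}
\end{prop}

For a trivial order, $\Omega(\nu,v)=t^{-\nu}c(\nu)v$ is meromorphic. Taking the Wronskian of \eqref{conn} with $\Phi(-\bar\nu,\cdot)$ shows that $S(\nu)$ is meromorphic on $\CC$.

\section{Automorphic forms}

\subsection{General facts}
\begin{defn}\label{def-A}
For $\lambda\in\CC$, the space $\A^u(\lambda)$ of automorphic forms of \emph{unrestricted growth} consists of the smooth functions $f$ on $\Gamma\backslash G$ that are annihilated by a power of $\Delta-\lambda$.

Such a form has \emph{moderate exponential growth} if there is a finite set $\mathcal S$ of orders such that, for all $k\ge0$, the function $\Delta^kf$ minus its Fourier terms with order in $\mathcal S$ is square integrable on each cusp region. These forms make up $\A^!(\lambda)$. By $\A^{(2)}(\lambda)$ we denote the eigenspace of $\Delta$ in $L^2$.
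\end{defn}

Every $ZU(\glie)$-finite function on $\Gamma\backslash G$ lies in $\sum_\lambda\A^u(\lambda)$. The usual automorphic forms, of polynomial growth, lie in $\sum_\lambda\A^!(\lambda)$.

\begin{lem}\label{lem-const}
Let $f$ be locally square integrable on $\Gamma\backslash G$. If all Fourier terms of $f$ of non-trivial order at one cusp $\kappa$ vanish, then $f$ is constant.
\end{lem}

\begin{proof}
The stabilizer of $f$ under left translation is a closed subgroup containing $\Gamma$ and $g_\kappa Ng_\kappa^{-1}$. Its Lie algebra is non-zero and normalized by $\Gamma$. By the Borel density theorem it is an ideal, hence equal to $\glie$.
\end{proof}

\subsection{Poincar\'e series}
For $\Nfu=(\kappa,E)$ and continuous $u:(0,\infty)\to E$ put
\[ \poin u(g)=\sum_{\gamma\in\Gamma^\kappa_N\backslash\Gamma^\kappa}\tilde u(\gamma g_\kappa^{-1}g). \]
Suppose that $u(t)=O(t^s)$ as $t\downarrow0$, with $s>\rho$. By comparison with the spherical Eisenstein series, the sum converges absolutely and locally uniformly, and $\poin u$ is bounded if $u$ vanishes for large $t$; see \cite[\S2]{MW89}. Differential equations pass from $u$ to $\poin u$ in the sense of distributions. If $u$ vanishes near $0$, the sum is locally finite. If $u$ is supported in $t>T_0$, then $\poin u$ is supported in the cusp region of $\kappa$, where it is the finite sum over $\Gamma^\kappa_N\backslash\Gamma_P^\kappa$. For $\varphi\in C_c^\infty((0,\infty),E)$ the function $\poin\varphi$ has compact support, and
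\begin{equation}\label{unfold}
(f,\poin\varphi)=\int_0^\infty\langle\Four_\Nfu f(t),\varphi(t)\rangle\,\frac{dt}t .
\end{equation}

\begin{defn}
For $v\in E_b$ and $\re\nu>\rho$ we put $\M_\Nfu(\nu,v)=\poin\Mu(\nu,v)$, and we keep this notation for the continuation in $\nu$. A \emph{Poincar\'e family} at $\nu_0$ is a function $\nu\mapsto\M_\Nfu(\nu,v(\nu))$, where $v(\nu)$ is meromorphic near $\nu_0$ with values in one space $E_\sigma$. It is \emph{regular} at $\nu_0$ if its germ $\Mu(\nu,v(\nu))$ is holomorphic at $\nu_0$. Its \emph{Laurent coefficient of index $k$} is the coefficient of $(\nu-\nu_0)^k$.
\end{defn}

The families of \cite{BM24} are regular at all points of the closed right half-plane.

The trivial orders give the Eisenstein series. Let $V^0=\bigoplus_\kappa V^{\Gamma_P^\kappa}$ be the space in which the constant terms take their values. For $\beta=(\beta_\kappa)\in V^0_b$ put
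\[ \mathbf E(\nu,\beta)=\sum_\kappa j_\kappa^{-1}\poin(t^\nu\beta_\kappa),\qquad
\mathbf e(\nu,\beta)=\sum_\kappa j_\kappa^{-1}\poin(\chi t^{-\nu}\beta_\kappa). \]
The families $\mathbf E(\nu,\beta)$ and the families $\M_\Nfu(\nu,v)$ of trivial order are linear combinations of each other, with meromorphic coefficients. The function $\mathbf e(\nu,\beta)$ is entire in $\nu$, and lies in $L^2$ if $\re\nu>0$.

\section{Meromorphic continuation of Poincar\'e series}

This section is devoted to the following theorem.

\begin{thm}\label{thm-cont}
Let $\Nfu=(\kappa,E)$ be any order, let $v\in E_\sigma$, and put $b=b_\sigma$.
\begin{enumerate}
\item[i)] The family $\M_\Nfu(\nu,v)$ extends meromorphically to $\CC$, as a family of smooth functions with character $\psi[\sigma,\nu]$. Its Laurent coefficients at $\nu_0$ lie in $\A^!(\nu_0^2+b)$.
\item[ii)] If $F(\nu)=\M_\Nfu(\nu,v(\nu))$ is regular at $\nu_0$ and $\re\nu_0\ge0$, then $(\nu^2-\nu_0^2)F(\nu)$ is holomorphic at $\nu_0$, with value in $\A^{(2)}(\nu_0^2+b)$.
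\item[iii)] If $\Nfu$ is non-trivial, the constant terms of $\M_\Nfu(\nu,v)$ have the form $t^{-\nu}\beta(\nu,v)$ with $\beta(\nu,v)\in V_b^0$, and
\begin{equation}\label{fe}
\M_\Nfu(-\nu,v)+\M_\Nfu(\nu,S(\nu)v)=\mathbf E\bigl(\nu,\beta(-\nu,v)\bigr).
\end{equation}
Each Eisenstein family is a finite linear combination, with meromorphic coefficients, of families of the form \eqref{fe}.
\end{enumerate}
\end{thm}

\subsection{The resolvent}
Let $\Sigma$ be the set of points $z=(\lambda,(\nu_b)_b)$ with $\nu_b^2+b=\lambda$ for all $b$. We write $\nu_\sigma=\nu_{b_\sigma}$. At most one $\nu_b$ vanishes at a given point, and a small loop around $\lambda=b$ changes the sign of $\nu_b$ only. So $\Sigma$ is a connected Riemann surface. We call $z$ \emph{physical} if $\lambda\notin\RR$ and $\re\nu_b>0$ for all $b$.

For $T>T_1$, let $\mathcal H_T\subset L^2$ be the space of functions whose constant terms vanish for $t>T$. Put $\mathcal D_T=\{f\in\mathcal H_T:\Delta f\in L^2\}$, with the graph norm.

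The inclusion $\mathcal D_T\to\mathcal H_T$ is compact. Indeed, the graph norm bounds $\|\nabla f\|$. The Poincar\'e inequality on $\Gamma^\kappa_N\backslash N$ shows that, for $f\in\mathcal D_T$ and $T'\ge T$, the integral of $|f|^2$ over $t>T'$ is $O\bigl(T'^{-2}(\|\nabla f\|^2+\|f\|^2)\bigr)$. Rellich's lemma applies on the remaining compact set.

\begin{lem}\label{lem-res}
The resolvent $\Rz(z)=(\Delta-\lambda)^{-1}$ extends from the physical points to a meromorphic family on $\Sigma$ of continuous operators $\mathcal H_T\to L^2_{\mathrm{loc}}$. Its polar coefficients have finite rank, and $\Rz(z)(\Delta-\lambda)x=x$ for $x\in\mathcal D_T$.
\end{lem}

\begin{proof}
Define a holomorphic family of operators $\mathcal T(z):\mathcal D_T\oplus V^0\to\mathcal H_T$ by
\[ \mathcal T(z)(x,\beta)=(\Delta-\lambda)\Bigl(x+\sum_b\mathbf e(\nu_b,\beta_b)\Bigr). \]
Let $z$ be physical and $h\in\mathcal H_T$. For $t>T$ the constant terms of $(\Delta-\lambda)^{-1}h$ are square integrable solutions of $(D^2+B)u=\lambda u$, so they have the form $\sum_bt^{-\nu_b}\beta_b$. Hence $\mathcal T(z)$ is surjective. It is injective because $\lambda$ is not an eigenvalue.

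All differences $\mathcal T(z)-\mathcal T(z')$ are compact. By the analytic Fredholm theorem, $\mathcal T(z)^{-1}$ is meromorphic on $\Sigma$, with polar coefficients of finite rank. Put $\Rz(z)h=x+\sum_b\mathbf e(\nu_b,\beta_b)$, where $(x,\beta)=\mathcal T(z)^{-1}h$.
\end{proof}

By analytic continuation the extensions for different $T$ agree. The space $\A^{(2)}(\lambda)$ embeds in the kernel of some $\mathcal T(z)$, so it has finite dimension.

\subsection{Proof of parts i) and ii)}
Put $\lambda=\nu^2+b$ and $h(\nu)=-\poin\bigl([L,\chi]\Mu(\nu,v)\bigr)$. The function $h$ is meromorphic on $\CC$ with values in $\mathcal H_T$.

Let $\re\nu>\rho$ and $\nu\notin\RR$. Then $y=\poin\bigl((1-\chi)\Mu(\nu,v)\bigr)$ is bounded and $(\Delta-\lambda)y=h(\nu)$. So $y=(\Delta-\lambda)^{-1}h(\nu)$. For $t>T$ its constant terms have character $\psi[\sigma,\nu]$. By \eqref{sep} they involve only $V_b^0$. Thus
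\begin{equation}\label{shape}
\M_\Nfu(\nu,v)=\poin\bigl(\chi\Mu(\nu,v)\bigr)+x(\nu)+\mathbf e\bigl(\nu,\beta(\nu,v)\bigr),
\end{equation}
where $(x,\beta)\in\mathcal D_T\oplus V^0_b$ solves $\mathcal T_b(\nu)(x,\beta)=h(\nu)$. Here $\mathcal T_b(\nu)$ is the restriction of $\mathcal T(z)$ to $\mathcal D_T\oplus V_b^0$. It depends only on $\nu=\nu_b$, and is entire in $\nu$.

Let $\mathcal J$ be a bounded left inverse of $\mathcal T_b(\nu_1)$, where $\nu_1$ comes from a physical point. Then $\mathcal J\mathcal T_b(\nu)$ is the identity plus a compact operator that vanishes at $\nu_1$. So
\[ (x,\beta)=(\mathcal J\mathcal T_b(\nu))^{-1}\mathcal Jh(\nu) \]
is meromorphic on $\CC$. Now \eqref{shape} continues $\M_\Nfu(\nu,v)$ with values in $L^2_{\mathrm{loc}}$. The differential equations persist, and elliptic regularity gives meromorphy in $C^\infty$. By Lemma~\ref{lem-blocks}, the first and last terms in \eqref{shape} involve only finitely many orders on the cusp regions. Since $\Delta$ preserves the span of the Laurent coefficients at $\nu_0$, these lie in $\A^!(\nu_0^2+b)$. This proves i).

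For ii), use $v(\nu)$ in place of $v$, and let $y(\nu)$ be the sum of the last two terms in \eqref{shape}. The first term and $h(\nu)$ are holomorphic at $\nu_0$. We have $y(\nu)=(\Delta-\lambda)^{-1}h(\nu)$ for $\re\nu>0$, $\nu\notin\RR$. This settles the case where $\lambda_0=\nu_0^2+b$ is not real. For real $\lambda_0$, let $\Pi$ be the orthogonal projection onto $\A^{(2)}(\lambda_0)$. The spectral theorem gives
\begin{equation}\label{proj}
(\lambda-\lambda_0)(\Delta-\lambda)^{-1}\longrightarrow-\Pi\quad\text{strongly, for }\lambda=\lambda_0\pm i\epsilon,\ \epsilon\downarrow0 .
\end{equation}
So the meromorphic function $(\lambda-\lambda_0)y(\nu)$ tends to $-\Pi h(\nu_0)$ along a curve ending at $\nu_0$. Hence it is holomorphic at $\nu_0$, with this value. \qed

\subsection{Poincar\'e series and the resolvent}
For $\varphi\in C_c^\infty((0,\infty),E)$ define the meromorphic function $\hat\varphi_\sigma(\nu)\in E_\sigma$ by
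\[ \langle\hat\varphi_\sigma(\nu),v\rangle=\int_0^\infty\bigl\langle\varphi(t),\Omega(\bar\nu,v)(t)\bigr\rangle\,\frac{dt}t\qquad(v\in E_\sigma). \]
For any smooth $\varphi$ vanishing near $0$, let $I_\lambda\varphi$ be the solution of $(L-\lambda)u=\varphi$ that vanishes near $0$. Both $I_\lambda\varphi$ and the locally finite sum $\poin I_\lambda\varphi$ are entire in $\lambda$. All completeness results rest on the following identity.

\begin{prop}\label{prop-key}
For every order $\Nfu$ and every $\varphi\in C_c^\infty((0,\infty),E)$ we have, on $\Sigma$,
\begin{equation}\label{key}
\sum_\sigma\frac{\mu_\sigma(\nu_\sigma)}{2\nu_\sigma}\,\M_\Nfu\bigl(\nu_\sigma,\hat\varphi_\sigma(\nu_\sigma)\bigr)=\poin I_\lambda\varphi-\Rz(z)\poin\varphi .
\end{equation}
\end{prop}

\begin{proof}
Both sides are meromorphic. So we may take $z$ physical with $\re\nu_\sigma>\rho$ for all $\sigma$. Let $y=(L-\lambda)^{-1}\varphi$. The difference $y-I_\lambda\varphi$ solves $Lu=\lambda u$ and is square integrable near $0$. By Lemma~\ref{lem-Frob} iii),
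\begin{equation}\label{ydec}
y=I_\lambda\varphi+\sum_\sigma\Phi(\nu_\sigma,v_\sigma)\qquad\text{with }v_\sigma\in E_\sigma .
\end{equation}

Fix $\sigma$ and $v\in E_\sigma$, write $\nu=\nu_\sigma$, and integrate \eqref{Green} with $u_1=y$ and $u_2=\Omega(\bar\nu,v)$. Both $y$ and $\chi u_2$ are in the domain of the self-adjoint operator $L$, so the Wronskian vanishes at $\infty$. Near $0$ it equals $2\nu\langle v_\sigma,c(\bar\nu)v\rangle$, by \eqref{conn} and Lemma~\ref{lem-Frob} ii). Hence $\hat\varphi_\sigma(\nu)=-2\nu\,c(\bar\nu)^*v_\sigma$. With \eqref{MS} and \eqref{Mdef} this gives
\[ \Phi(\nu,v_\sigma)=-\frac{\mu_\sigma(\nu)}{2\nu}\,\Mu\bigl(\nu,\hat\varphi_\sigma(\nu)\bigr). \]

The function $\poin((1-\chi)y)$ is bounded, $\poin(\chi y)$ is in $L^2$, and $(\Delta-\lambda)\poin y=\poin\varphi$. So $\poin y=\Rz(z)\poin\varphi$. Applying $\poin$ to \eqref{ydec} yields \eqref{key}.
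\end{proof}

\subsection{Proof of part iii)}
The form of the constant terms follows from \eqref{shape}. Let $\re\nu>0$ and $\nu\notin\RR$, away from the poles. By \eqref{shape} and \eqref{conn}, the left-hand side of \eqref{fe} is congruent modulo $L^2$ to $\poin(\chi\Omega(\nu,v))+\mathbf e(-\nu,\beta(-\nu,v))$. The first of these terms is in $L^2$. By \eqref{shape} for the trivial orders, the second is congruent to the right-hand side. So the two sides differ by a square integrable eigenfunction with a non-real eigenvalue, and \eqref{fe} follows.

Now fix a physical point $z$. We claim that the vectors $\beta(\nu_b,v)$, for non-trivial $\Nfu$ and $v\in E_b$, span $V_b^0$. Let $\beta_0\in V^0_b$ be orthogonal to them. For compactly supported $h\in L^2$, let $\ell(h)$ be the scalar product with $\beta_0$ of the coefficient of $t^{-\nu_b}$ in the constant terms of $\Rz(z)h$, for large $t$. Then $\ell(h)=(h,y)$ for some $y\in L^2_{\mathrm{loc}}$.

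For a non-trivial order, the constant terms of $\poin I_\lambda\varphi$ vanish for large $t$. So \eqref{key} gives $\ell(\poin\varphi)=0$. By \eqref{unfold} and Lemma~\ref{lem-const}, $y$ is constant. Also $\ell$ vanishes on $(\Delta-\lambda)C_c^\infty$, so $(\rho^2-\bar\lambda)y=0$, and $y=0$. But $\ell\bigl((\Delta-\lambda)\mathbf e(\nu_b,\beta_0)\bigr)=\|\beta_0\|^2$. This proves the claim.

Choose orders and vectors $v_i$ such that the $\beta(\nu_b,v_i)$ form a basis of $V_b^0$. The determinant of the vectors $\beta(-\nu,v_i)$ is then a non-zero meromorphic function. Cramer's rule gives the last assertion of the theorem. \qed

\section{Statements of completeness results}\label{sect-st}

\subsection{Square integrable forms}
Let $\lambda_0\in\RR$. For each $\sigma$, let $\nu_\sigma^0$ be the square root of $\lambda_0-b_\sigma$ in $[0,\infty)\cup i(0,\infty)$. Put $\varepsilon_\sigma=\frac12$ if $\nu^0_\sigma=0$, and $\varepsilon_\sigma=1$ otherwise. For a non-trivial order $\Nfu=(\kappa,E)$, a vector $w\in E$ and $t>0$, define the entire function $\nu\mapsto w_\sigma(\nu,t)\in E_\sigma$ by
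\[ \langle w_\sigma(\nu,t),v\rangle=\langle w,\Omega(\bar\nu,v)(t)\rangle\qquad(v\in E_\sigma). \]
We put
\begin{equation}\label{Kdef}
\mathbf K_\Nfu(t,w)=\sum_\sigma\varepsilon_\sigma\Res_{\nu=\nu^0_\sigma}\ \mu_\sigma(\nu)\,\M_\Nfu\bigl(\nu,w_\sigma(\nu,t)\bigr).
\end{equation}

\begin{thm}\label{thm-L2}
\begin{enumerate}
\item[i)] The function $\mathbf K_\Nfu(t,w)$ lies in $\A^{(2)}(\lambda_0)$, and
\[ \bigl(f,\mathbf K_\Nfu(t,w)\bigr)=\langle\Four_\Nfu f(t),w\rangle\qquad\text{for all }f\in\A^{(2)}(\lambda_0). \]
\item[ii)] Fix a cusp. As $\Nfu$ runs over the non-trivial orders at this cusp, and $t$ and $w$ vary, the $\mathbf K_\Nfu(t,w)$ span the space of all elements of $\A^{(2)}(\lambda_0)$ that are orthogonal to the constant functions.
\item[iii)] Each summand in \eqref{Kdef} is a linear combination of Laurent coefficients of index at most $1$ of Poincar\'e families that are regular at $\nu_\sigma^0$.
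\end{enumerate}
\end{thm}

The bound $1$ in iii) cannot be lowered, even with another choice of families. To see this take $G=\SU(2,1)$, where $\rho=2$. A regular integral character $\psi$ of $ZU(\glie)$ equals $\psi[\sigma_i,\nu_i]$ for exactly three pairs with $\re\nu_i\ge0$. The $\nu_i$ are positive integers, and can be numbered so that $\nu_3=\nu_1+\nu_2$.

\begin{prop}\label{prop-sharp}
Let $G=\SU(2,1)$ and $\nu_1,\nu_2>2$. Suppose that the dual of $\tau$ is a $K$-type of the large discrete series representation with character $\psi$. Let $f$ be a finite sum of Laurent coefficients of index at most $0$ of regular Poincar\'e families of non-trivial order, at points of the closed right half-plane. If $f$ is square integrable and has character $\psi$, then $f=0$.
\end{prop}

By the limit multiplicity theorem \cite{Sa89}, there are non-zero cusp forms with this character and $K$-type for sufficiently deep congruence subgroups of a Picard modular group.

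\subsection{General completeness result}
For $\lambda_0\in\CC$, let $\mathcal L_\Nfu(\lambda_0)$ be the span of all Laurent coefficients of the families $\M_\Nfu(\nu,v)$, for all $\sigma$ and $v\in E_\sigma$, at the points $\nu$ with $\nu^2+b_\sigma=\lambda_0$.

\begin{thm}\label{thm-all}
Let $\lambda_0\in\CC$, and let $\Nfu$ run over the non-trivial orders at all cusps.
\begin{enumerate}
\item[i)] $\A^!(\lambda_0)=\sum_\Nfu\mathcal L_\Nfu(\lambda_0)$.
\item[ii)] Every $f\in\A^u(\lambda_0)$ is a sum $\sum_\Nfu f^\Nfu$ with $f^\Nfu\in\mathcal L_\Nfu(\lambda_0)$. The sum converges locally uniformly, with all derivatives.
\end{enumerate}
\end{thm}

If the Eisenstein series are admitted too, the proof shows that one square root of each $\lambda_0-b$, chosen at will, is enough.

\subsection{Comparison}\label{sect-comp}
By Theorem~\ref{thm-L2} i), $\Four_\Nfu f\neq0$ if and only if $(f,\mathbf K_\Nfu(t,w))\ne0$ for some $t$ and $w$. This is the criterion of \cite[Theorem 6.1]{BM24}, with a square integrable automorphic form in place of the truncated series. There is no conflict with \cite[Proposition 6.3]{BM24}, since the separate summands of \eqref{Kdef} may grow exponentially.

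The algebra $ZU(\glie)$ acts semisimply on $\A^{(2)}(\lambda_0)$, and the summand for $\sigma$ lies in the generalized eigenspace of $\psi[\sigma,\nu_\sigma^0]$. So for forms with character $\psi$ only the summands with $\psi[\sigma,\nu^0_\sigma]=\psi$ are needed. Suppose that, for each of these, $2\nu^0_\sigma\notin\ZZ$ and $\mu_\sigma$ is holomorphic at $\nu^0_\sigma$. Then Proposition~\ref{prop-poles} and Theorem~\ref{thm-cont} ii) show that these forms are spanned by residues of the $\M_\Nfu(\nu,v)$ at simple poles. This is the type of statement in \cite[Theorem 3.2]{MW89} and \cite[Proposition 6.2]{BM24}. At the other parameters we do not determine the least index needed for each representation.

Theorem~\ref{thm-all} resembles Franke's theorem \cite{Fr98} that automorphic forms of polynomial growth are obtained from cusp forms and Laurent coefficients of Eisenstein series. Here a single kind of series gives the cusp forms, the Eisenstein series and the growing forms. For $\SL_2(\ZZ)$, Laurent coefficients of Poincar\'e series were used to describe polyharmonic weak Maass forms by Matsusaka \cite{Ma18}.

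\section{Proofs of completeness results}

\subsection{Proof of Theorem~\ref{thm-L2}}
The point $z_0=(\lambda_0,(\nu^0_\sigma))\in\Sigma$ is the limit of the physical points above $\lambda_0+i\epsilon$. Let $q\in\{1,2\}$ be the order of the zero of $\lambda-\lambda_0$ at $z_0$. By \eqref{proj}, the meromorphic function $(\lambda-\lambda_0)\Rz(z)\poin\varphi$ is holomorphic at $z_0$, with value $-\Pi\poin\varphi$.

Multiply \eqref{key} by $d\lambda=2\nu_\sigma\,d\nu_\sigma$ and take the residue at $z_0$. The right-hand side gives $q\,\Pi\poin\varphi$. The map $z\mapsto\nu_\sigma$ has local degree $q\varepsilon_\sigma$ at $z_0$. Hence
\[ \Pi\poin\varphi=\sum_\sigma\varepsilon_\sigma\Res_{\nu=\nu^0_\sigma}\ \mu_\sigma(\nu)\,\M_\Nfu\bigl(\nu,\hat\varphi_\sigma(\nu)\bigr). \]
Take $\varphi(t)=\phi(t)w$ with $\phi\in C_c^\infty(0,\infty)$, and let $(f_l)$ be an orthonormal basis of $\A^{(2)}(\lambda_0)$. By \eqref{unfold} the identity becomes
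\[ \int_0^\infty\phi(t)\sum_l\langle w,\Four_\Nfu f_l(t)\rangle f_l\,\frac{dt}t=\int_0^\infty\phi(t)\,\mathbf K_\Nfu(t,w)\,\frac{dt}t . \]
Both factors of $\phi$ are continuous in $t$, with values in a fixed finite-dimensional space. So they are equal, which is i).

By i), a form $f\in\A^{(2)}(\lambda_0)$ is orthogonal to all functions in ii) if and only if its Fourier terms of non-trivial order at the given cusp vanish. By Lemma~\ref{lem-const} this means that $f$ is constant. This gives ii).

By \S\ref{sect-c} and Proposition~\ref{prop-poles}, $\mu_\sigma$ and $\Mu(\nu,v)$ have at most simple poles, and $w_\sigma$ is entire. So the family
\[ (\nu-\nu^0_\sigma)^2\mu_\sigma(\nu)\,\M_\Nfu(\nu,w_\sigma(\nu,t)) \]
is regular at $\nu^0_\sigma$. The residue in \eqref{Kdef} is its coefficient of index $1$. \qed

\subsection{Proof of Proposition~\ref{prop-sharp}}
We use one result on the Fourier term modules of $\SU(2,1)$. In a non-trivial order, let $\mathcal W^\psi$ be the space of exponentially decreasing Fourier terms with character $\psi$. Let $\mathcal M^\psi$ be spanned by the Fourier terms with character $\psi$ that are $t^{\nu_i}$ times an entire function of $t$. Then $\mathcal M^\psi\cap\mathcal W^\psi$ contains no $K$-type of the large discrete series; see \cite[Theorems C and D]{BM23} and \cite[\S B.3.1]{BM24}. This statement depends only on the representation of $N$, up to conjugation by $A$. So it holds for every lattice.

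Project $f$ to the generalized eigenspace of $\psi$. Only families at the three pairs $(\sigma_i,\nu_i)$ remain, and there the series converge absolutely. So the polar coefficients vanish, and $f=\sum_\kappa\poin m_\kappa$, where $m_\kappa$ is a finite sum of elements of spaces $\mathcal M^\psi$ at the cusp $\kappa$. Averaging $m_\kappa$ over $\Gamma^\kappa_N\backslash\Gamma^\kappa_P$ does not change $\poin m_\kappa$, and preserves the form of $m_\kappa$ by Lemma~\ref{lem-blocks}. So we may assume that $m_\kappa$ is invariant under $\Gamma_P^\kappa$.

Then $f-j_\kappa\tilde m_\kappa$ is bounded on the cusp region of $\kappa$. Since $f$ has polynomial growth, so has each Fourier term $u$ of $m_\kappa$. By Appendix~\ref{app}, $D^2\|u\|^2\ge\epsilon t^2\|u\|^2$ for some $\epsilon>0$ and large $t$. Comparison with the Bessel functions $I_0$ and $K_0$ shows that $u$ decreases exponentially. Thus $u\in\mathcal M^\psi\cap\mathcal W^\psi$. So all $m_\kappa$ vanish, and $f=0$. \qed

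\rmrk{Remark}
One can see which derivatives enter here. Take an order for which the three spaces $E_{\sigma_i}$ are non-zero; they are then one-dimensional. Choose germs $m_i(\nu)$ for $\sigma_i$ that are holomorphic and non-zero at $\nu_i$. By parts i) and ii) of \cite[Theorems C and D]{BM23} we can arrange that $m_i(\nu_i)=m$ for all three $i$. By Theorem~\ref{thm-L2}, the $\psi$-component of $\mathbf K_\Nfu(t,w)$ has the form $a\,\poin m+\sum_ia_i\,\poin m_i'(\nu_i)$.

Suppose that $\poin m\ne0$. Applying $Z-\psi(Z)$ gives $\sum_ia_i\,\partial_\nu\psi[\sigma_i,\nu_i](Z)=0$ for all $Z\in ZU(\glie)$. Near the regular dominant parameter of $\psi$, the three curves $\nu\mapsto\psi[\sigma_i,\nu]$ move along the positive roots $\alpha_1$, $\alpha_2$ and $\alpha_1+\alpha_2$. So this component is a combination of $\poin m$ and
\[ \poin m_1'(\nu_1)+\poin m_2'(\nu_2)-\poin m_3'(\nu_3). \]

\subsection{Proof of Theorem~\ref{thm-all}}
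The inclusion $\mathcal L_\Nfu(\lambda_0)\subset\A^!(\lambda_0)$ is Theorem~\ref{thm-cont} i).

Choose $z_0\in\Sigma$ above $\lambda_0$, and a local coordinate $z$ at $z_0$ with $\lambda-\lambda_0=z^q$. For every order, trivial or not, define $\mathcal L^+_\Nfu$ like $\mathcal L_\Nfu(\lambda_0)$, but using only the points $\nu_\sigma(z_0)$. By Theorem~\ref{thm-cont} iii), the spaces $\mathcal L_\Nfu^+$ of trivial order lie in the sum of the spaces $\mathcal L_\Nfu(\lambda_0)$ of non-trivial order. So it suffices to express $f$ by means of the $\mathcal L^+_\Nfu$. Put $\mathcal L^+=\sum_\Nfu\mathcal L^+_\Nfu$, and write $\Rz(z)=\sum_kz^k\Rz_k$.

\rmrk{The polar coefficients}
We claim that
\begin{equation}\label{polar}
\Rz_k\mathcal H_T\subset\mathcal L^+\qquad\text{for }k<0 .
\end{equation}
By \eqref{key}, $\Rz_k\poin\varphi\in\mathcal L^+$ for all orders and all $\varphi$. Let $\ell$ be any linear form on $L^2_{\mathrm{loc}}$ that vanishes on $\mathcal L^+$. Since $\Rz_k$ has finite rank on each $\mathcal H_T$, the form $\ell\circ\Rz_k$ is continuous on each $\mathcal H_T$. On compactly supported functions it is therefore given by some $y\in L^2_{\mathrm{loc}}$. All Fourier terms of $y$ vanish by \eqref{unfold}, so $y=0$. The compactly supported functions are dense in $\mathcal H_T$. Hence $\ell\circ\Rz_k=0$, and \eqref{polar} follows.

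\rmrk{Construction of the terms}
Let $(\Delta-\lambda_0)^mf=0$. We put
\[ f_z=\sum_{k=0}^{m-1}z^{-qk}(\Delta-\lambda_0)^kf,\qquad\text{so that}\qquad(\Delta-\lambda)f_z=-z^qf . \]
For $\Nfu=(\kappa,E)$ put
\[ u_\Nfu=j_\kappa^{-1}\Four_\Nfu f,\qquad u_{\Nfu,z}=j_\kappa^{-1}\Four_\Nfu f_z,\qquad\varphi_{\Nfu,z}=[L,\chi]u_{\Nfu,z}. \]
Then $\varphi_{\Nfu,z}$ is a polynomial in $z^{-1}$ with compactly supported coefficients. We have $(L-\lambda)(\chi u_{\Nfu,z})=\varphi_{\Nfu,z}-z^q\chi u_\Nfu$, and therefore
\[ I_\lambda\varphi_{\Nfu,z}=\chi u_{\Nfu,z}+z^qI_\lambda(\chi u_\Nfu). \]
Let $F_\Nfu(z)$ be the function \eqref{key} for $\varphi=\varphi_{\Nfu,z}$, and let $[\,\cdot\,]_0$ denote the coefficient of $z^0$. The left-hand side of \eqref{key} shows that $f^\Nfu:=[F_\Nfu(z)]_0$ lies in $\mathcal L^+_\Nfu$. The right-hand side gives
\begin{equation}\label{fN}
f^\Nfu=\poin(\chi u_\Nfu)-\bigl[\Rz(z)\poin\varphi_{\Nfu,z}\bigr]_0 .
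\end{equation}

\rmrk{Summation}
In case i), let $\mathcal S$ be a finite set as in Definition~\ref{def-A} that contains the trivial orders. In case ii), let $\mathcal S$ be the set of all orders. Define an operator $X$ by
\[ Xh=\sum_{\Nfu\in\mathcal S}j_\kappa^{-1}\poin(\chi\Four_\Nfu h). \]
In case ii) it is multiplication by the function that equals $\chi$ on the cusp regions and $0$ elsewhere.

Put $x=f-Xf$ and $x_z=f_z-Xf_z$. Then $x$ and the coefficients of $x_z$ lie in $\mathcal D_T$. In case ii) they are smooth and vanish for $t>T_1$ in each cusp region. In case i) we use Definition~\ref{def-A}: for $t>T_1$, the function $h-Xh$ is the average over $\Gamma_N^\kappa\backslash\Gamma^\kappa_P$ of $h$ minus its Fourier terms with order in $\mathcal S$.

We have $\sum_{\Nfu\in\mathcal S}\poin\varphi_{\Nfu,z}=[\Delta,X]f_z$. By the orthogonality of the blocks, this sum converges coefficientwise in $\mathcal H_T$, and the sum defining $Xf$ converges in $L^2_{\mathrm{loc}}$. Moreover
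\[ (\Delta-\lambda)x_z=-[\Delta,X]f_z-z^qx . \]
By Lemma~\ref{lem-res} this gives $-\Rz(z)[\Delta,X]f_z=x_z+z^q\Rz(z)x$. Summing \eqref{fN} we obtain, in $L^2_{\mathrm{loc}}$,
\[ \sum_{\Nfu\in\mathcal S}f^\Nfu=Xf+x+\Rz_{-q}x=f+\Rz_{-q}x . \]
By \eqref{polar} the last term lies in $\mathcal L^+$. This proves i). In case ii) we absorb this term into finitely many of the $f^\Nfu$.

Finally, $(\Delta-\lambda_0)F_\Nfu(z)=z^qF_\Nfu(z)$, and by the right-hand side of \eqref{key} the order of the pole of $F_\Nfu$ is bounded independently of $\Nfu$. So one power of $\Delta-\lambda_0$ annihilates all $f^\Nfu$. By elliptic regularity the sum converges in $C^\infty$. \qed

\section{Singularities of the germs}\label{sect-poles}

It remains to prove Proposition~\ref{prop-poles}. Let $Y\subset N$ be the image under $\exp$ of the unit sphere of $\nlie$. Each $n\ne1$ is uniquely $\delta_ry$ with $r>0$ and $y\in Y$, and $dn=r^{2\rho-1}dr\,dy$ for a smooth measure $dy$.

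Let $s_0\in K$ represent the non-trivial element of the Weyl group of $A$. The Bruhat decomposition gives $y=\bar n_1mas_0\bar n_2$, with factors in $\bar N$, $M$, $A$ and $\bar N$ that depend smoothly on $y$. Hence
\[ \delta_ry\in\bar N\,ma\,a(r^2)\,s_0\,\bigl(a(r)\bar n_2a(r)^{-1}\bigr). \]
The last factor is a smooth function of $1/r$ at $0$. So
\begin{equation}\label{hom}
p_\nu(\delta_ry)=r^{-2\rho-2\nu}h_\nu(1/r,y)\qquad(r\ge1),
\end{equation}
where $h_\nu$ is smooth on $[0,1]\times Y$ and entire in $\nu$.

\begin{proof}[Proof of Proposition~\ref{prop-poles}]
i) Let $\xi$ be a polynomial on $N$ with $\xi(\delta_rn)=r^k\xi(n)$. In the integral $\int_Np_\nu(n)\xi(n)\,dn$, the region $r\le1$ contributes an entire function. By \eqref{hom}, the region $r\ge1$ contributes $\int_0^1s^{2\nu-k-1}H_\nu(s)\,ds$, where $H_\nu$ is smooth on $[0,1]$ and entire in $\nu$. Taylor expansion of $H_\nu$ at $0$ shows that the integral extends meromorphically to $\CC$, with at most simple poles, all in $\frac12\ZZ$.

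Fix $k\geq0$ and $v\in E_b$. Since $v$ is a smooth vector, the derivatives of $\pi(\delta_tn^{-1})v$ with respect to $t\in[0,1]$ have polynomial growth in $n$. The function
\[ \xi_k(n)=\partial_t^k\,\pi(\delta_tn^{-1})v\big|_{t=0} \]
is a polynomial on $N$, homogeneous of degree $k$, with values in a finite-dimensional space. Let $\re\nu$ be large and $\nu\notin\RR$. Then $t^\nu\Omega(\nu,v)(t)$ can be differentiated $k$ times on $[0,1]$ under the integral sign. On the other hand, \eqref{conn} gives
\[ t^\nu\Omega(\nu,v)(t)=\sum_{j\ge0}t^ja_j(-\nu)c(\nu)v+O(t^{2\re\nu})\qquad(t\downarrow0). \]
Comparing the coefficients of $t^k$, we find
\[ a_k(-\nu)c(\nu)v=\frac1{k!}\int_Np_\nu(n)\,\xi_k(n)\,dn . \]
So every Taylor coefficient of the entire function $t\mapsto t^{-\nu}\Mu(\nu,v)(t)$ has at most simple poles in $\nu$, all in $\frac12\ZZ$. The Laurent coefficients in $\nu$ of $t^{-\nu}\Mu(\nu,v)(t)$ are entire in $t$, and vanish if all their Taylor coefficients do. This proves i).

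ii) Let $\Lambda=\sum X_i^2$, summed over an orthonormal basis of $\glie_\alpha$. This operator preserves $E$. It is invertible on $E$, because $\glie_\alpha$ generates $\nlie$ and $E$ contains no non-zero constant function. Write $v=\Lambda^jv_j$ with $v_j\in E$. For large $\re\nu$, partial integration in \eqref{Jac} gives
\[ \Omega(\nu,v)(t)=t^{-\nu-2j}\int_N\bigl(\pi(\delta_tn^{-1})\otimes(\tilde\Lambda^jp_\nu)(n)\bigr)v_j\,dn , \]
where $\tilde\Lambda$ is the right-invariant operator corresponding to $\Lambda$. It is homogeneous of degree $-2$ under the dilations. So \eqref{hom} gives $\tilde\Lambda^jp_\nu(\delta_ry)=O(r^{-2\rho-2\re\nu-2j})$, locally uniformly in $\nu$. The integral is therefore holomorphic for $\re\nu>-j$, and $j$ is arbitrary.
\end{proof}

\appendix
\section{The Casimir element in Iwasawa coordinates}\label{app}

Let $(X_i)$ be a basis of $\nlie$ with $X_i\in\glie_{d_i\alpha}$, orthonormal for the scalar product obtained from $\theta$ and the chosen multiple of the Killing form. Put $W_i=X_i+\theta X_i\in\mathfrak k$. We have $[X_i,\theta X_i]=-d_iH$ and $\sum_id_i=2\rho$. So
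\begin{align*}
C&=H^2+C_{\mathfrak m}-\sum_i(X_i\,\theta X_i+\theta X_i\,X_i)\\
&=H^2-2\rho H+C_{\mathfrak m}+2\sum_i(X_i^2-X_iW_i).
\end{align*}
Apply this to $\tilde u$ and restrict to $NA$. Then $H$ acts on $u$ as $D+\rho$, the element $X_i$ as $t^{d_i}\pi(X_i)$, and $W_i$ as $-\tau(W_i)$. This gives \eqref{L}, with
\[ Q(t)=-2\sum_i\bigl(t^{2d_i}\pi(X_i)^2+t^{d_i}\pi(X_i)\otimes\tau(W_i)\bigr). \]
The coefficients $Q_j$ are $M$-invariant, so they preserve the blocks. Since $\pi(X_i)$ and $\tau(W_i)$ are commuting skew-Hermitian operators, $Q(t)$ is Hermitian and
\[ Q(t)\ \ge\ -\sum_it^{2d_i}\pi(X_i)^2+\sum_i\tau(W_i)^2 . \]
Thus $Q(t)$ is bounded below. On a non-trivial block, $Q(t)\ge\epsilon t^2$ for some $\epsilon>0$ and all large $t$.

\begin{thebibliography}{CdV83}

\bibitem[BM23]{BM23} R.~W. Bruggeman, R.~J. Miatello, \emph{Representations of $\SU(2,1)$ in Fourier term modules}, Lecture Notes in Math. 2340, Springer, 2023; arXiv:1912.01334.

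\bibitem[BM24]{BM24} R.~W. Bruggeman, R.~J. Miatello, \emph{Generalized Poincar\'e series for $\SU(2,1)$}, Represent. Theory 28 (2024), 381--433; arXiv:2106.14200.

\bibitem[CdV83]{CdV83} Y. Colin de Verdi\`ere, \emph{Pseudo-laplaciens II}, Ann. Inst. Fourier 33 (1983), 87--113.

\bibitem[Fa77]{Fa77} J.~D. Fay, \emph{Fourier coefficients of the resolvent for a Fuchsian group}, J. reine angew. Math. 293/294 (1977), 143--203.

\bibitem[Fr98]{Fr98} J. Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'Ecole Norm. Sup. (4) 31 (1998), 181--279.

\bibitem[GR70]{GR70} H. Garland, M.~S. Raghunathan, \emph{Fundamental domains for lattices in ($\RR$-)rank 1 semisimple Lie groups}, Ann. of Math. 92 (1970), 279--326.

\bibitem[HC76]{HC76} Harish-Chandra, \emph{Harmonic analysis on real reductive groups III. The Maass--Selberg relations and the Plancherel formula}, Ann. of Math. 104 (1976), 117--201.

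\bibitem[HW86]{HW86} R.~A. Herb, J.~A. Wolf, \emph{The Plancherel theorem for general semisimple groups}, Compositio Math. 57 (1986), 271--355.

\bibitem[KS71]{KS71} A.~W. Knapp, E.~M. Stein, \emph{Intertwining operators for semisimple groups}, Ann. of Math. 93 (1971), 489--578.

\bibitem[LP76]{LP76} P.~D. Lax, R.~S. Phillips, \emph{Scattering theory for automorphic functions}, Ann. of Math. Studies 87, Princeton University Press, 1976.

\bibitem[Ma18]{Ma18} T. Matsusaka, \emph{Polyharmonic weak Maass forms of higher depth for $\SL_2(\ZZ)$}, arXiv:1801.02146.

\bibitem[MW89]{MW89} R. Miatello, N.~R. Wallach, \emph{Automorphic forms constructed from Whittaker vectors}, J. Funct. Anal. 86 (1989), 411--487.

\bibitem[Ne73]{Ne73} H. Neunh\"offer, \emph{\"Uber die analytische Fortsetzung von Poincar\'ereihen}, Sitzungsber. Heidelberger Akad. Wiss. Math.-Natur. Kl. (1973), 33--90.

\bibitem[Ni73]{Ni73} D. Niebur, \emph{A class of nonanalytic automorphic functions}, Nagoya Math. J. 52 (1973), 133--145.

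\bibitem[Sa89]{Sa89} G. Savin, \emph{Limit multiplicities of cusp forms}, Invent. Math. 95 (1989), 149--159.

\bibitem[Sc71]{Sc71} G. Schiffmann, \emph{Int\'egrales d'entrelacement et fonctions de Whittaker}, Bull. Soc. Math. France 99 (1971), 3--72.

\end{thebibliography}
\end{document}
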